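# QCD resummation for off-shell $t\bar tW$ production with and without a light jet at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

The full off-shell NLO QCD results for $pp\to t\bar tW^+(j)+X$ lose their accuracy when events are sorted by the number of light jets. We extend them to all orders in $\alpha_s$. For narrow jets and a jet threshold well above the top-quark width, the jet count factorises into production and two decays, with spin correlations retained. In the zero-jet bin we resum the production stage at NNLL with full colour, and the decays at NLL including their $\mathcal O(\alpha_s)$ constants. In the one-jet bin we derive an NLL formula for the production stage that holds for every jet transverse momentum between the threshold and the hard scale. After matching, the inclusive $t\bar tW^+j$ cross section keeps its full off-shell NLO accuracy and gains the three highest logarithms at every higher order. All results are analytic, and no numerical predictions are presented.

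## 1 Introduction

The production of a top-quark pair with a $W$ boson is one of the few Standard Model sources of same-sign leptons. It is a major background to $t\bar tH$ and four-top production, and its measured rate lies above the prediction [2]. More than half of the fiducial events are expected to contain an additional light jet, so the description of this jet matters for all of these measurements.

Bi, Kraus, Reinartz and Worek [1] computed $pp\to e^+\nu_e\,\mu^-\bar\nu_\mu\,\tau^+\nu_\tau\,b\bar b\,j+X$ at NLO in QCD with all off-shell effects. For a jet threshold of 25 GeV they found $142.3^{+1.4\%}_{-8.1\%}$ ab. The exclusive bins are much less stable: $78.6^{+13\%}_{-48\%}$ ab for exactly one jet, and $81.8^{+41\%}_{-84\%}$ ab for no jet. They attributed this to large logarithms of the threshold and pointed out that these need to be resummed.

Our aim is to carry out this resummation for the decayed final state. We obtain:

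1. the zero-jet cross section, Eqs. (4.9) and (4.13), with all NNLL terms except those of one process-independent factor attached to each $b$-jet;
2. the production-stage one-jet cross section at NLL, Eq. (5.1), valid from the threshold up to the hard scale;
3. matched formulae, Eq. (6.1), which reproduce Ref. [1] at NLO and continue it to all orders.

We could not evaluate these formulae numerically. The improvement shown here is therefore one of formal accuracy, and we make no claim about the size of the new uncertainty bands.

We now place these results among earlier work. The off-shell $t\bar tW$ process is known at NLO [3], and the process with stable top quarks at NNLO, with approximate or leading-colour two-loop amplitudes [4]. The most advanced off-shell treatment of extra jets is the MiNLO merging of Ref. [5]. It assigns a scalar Sudakov factor to each parton line, so it has neither the colour correlations of wide-angle radiation nor non-global logarithms.

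Jet vetoes in colour-singlet production are known at NNLL [6,7], with a rapidity cut [8], and now at N$^3$LL [9]. For top quarks, the closest work is Ref. [10], which resums the leading logarithms of a central veto in $t\bar t$ production and decay at large $N_c$. The production-stage anomalous dimension and angular integrals that we need also occur in transverse-momentum resummation [11], and we claim no novelty for them.

One-jet resummation has been developed for a hard jet [12,13]. A softer jet has been treated indirectly [14], and Ref. [13] leaves the case of a jet near the threshold for future work. Our solution builds on the ideas of nodal scales [15], refactorised hard functions [16] and transverse-momentum ordering of virtual gluons [17].

In Section 2 we separate production from decay, and Section 3 lists the published results that we use. The zero-jet bin is treated in Section 4 and the one-jet bin in Section 5. In Section 6 we match to fixed order, and Section 7 contains our summary.

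## 2 Details of the calculation

Jets are defined by the anti-$k_T$ algorithm with radius $R$. A light jet is counted if $p_T>p_v$ and $|y|<y_c$, and $\sigma_N$ is the cross section for exactly $N$ such jets. The $b$-jets are those containing the two decay quarks, with a flavour assignment that is insensitive to soft pairs.

We label the incoming partons by 1 and 2. The top and antitop quarks are 3 and 4, with mass $m$, velocities $v_j=p_j/m$ and transverse masses $m_{Tj}$. They are neither ultra-relativistic nor at threshold. The $t\bar tW$ invariant mass is $Q$, and $L=\ln(Q/p_v)$. We work in the regime

$$\Gamma_t\ll p_v\ll Q,\qquad R^2\ll1,\qquad Qe^{-y_c}/p_v=\mathcal O(1)\ \text{or smaller}.\tag{2.1}$$

For the cuts of Ref. [1] and $Q=600$ GeV one has $\Gamma_t/p_v\simeq0.05$, $L\simeq3.2$, $R^2=0.16$ and $Qe^{-y_c}/p_v\simeq2$.

We count $\alpha_sL\sim1$ and $\ln R\sim1$, so that N$^k$LL means the terms $\alpha_s^nL^{n+1-k}$ in the exponent. As in Refs. [6–9,12,13], we neglect Glauber exchange with the proton remnants, which is expected to affect jet vetoes at high orders [18]. Phases from exchanges between the hard partons are kept.

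**Finite width.** Every parton that can change the jet count is hard compared with $\Gamma_t$. The pole expansion then splits the amplitude into a production part and two decay parts, each with its own radiation. These parts communicate only through gluons of energy $\sim\Gamma_t$, which couple to Wilson lines [19].

In such a background the top-quark propagator is an integral over the proper lifetime $\tau_j$. With $\delta_j=(p_j^2-m^2)/2m$, the amplitude for emitting a state $X$ of these gluons is

$$\mathcal A_X\propto\int_0^\infty d\tau_3\,d\tau_4\;e^{\sum_j(i\delta_j-\Gamma_t/2)\tau_j}\,\langle X|W(\tau_3,\tau_4)|0\rangle .\tag{2.2}$$

Here $W$ is the time-ordered product of Wilson lines, with decay vertices at $v_j\tau_j$. At leading power the cuts depend on neither $\delta_j$ nor $X$. Parseval's identity and completeness give

$$\sum_X\int d\delta_3\,d\delta_4\,|\mathcal A_X|^2\propto\int_0^\infty d\tau_3\,d\tau_4\;e^{-\Gamma_t(\tau_3+\tau_4)}\,\langle0|W^\dagger W|0\rangle .\tag{2.3}$$

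The lifetimes enter only the evolution after the production vertex. Between vertices this evolution is unitary. By Schur's lemma, each decay vertex times its conjugate is proportional to the identity in the top-quark colour. Hence $W^\dagger W$ is independent of $\tau_j$, and Eq. (2.3) reduces to the narrow-width result with spin correlations. This is the cancellation of Ref. [20], with expansion parameter $\Gamma_t/p_v$ in place of $\Gamma_t/m$.

The first order provides a check. A soft gluon $k$ from decay $j$ carries the phase $e^{i\omega_j\tau_j}$, where $\omega_j=v_j\cdot k$. Averaging over the lifetimes weights the production–decay and decay–decay interferences by [21]

$$\frac{\Gamma_t^2}{\Gamma_t^2+\omega_j^2}\qquad\text{and}\qquad\frac{\Gamma_t^2(\Gamma_t^2+\omega_3\omega_4)}{(\Gamma_t^2+\omega_3^2)(\Gamma_t^2+\omega_4^2)} .$$

A counted gluon has $\omega_j\ge p_v(m_{Tj}-p_{Tj})/m$, so both weights are $\mathcal O(\Gamma_t^2/p_v^2)$.

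**Jet counting.** The jet algorithm acts on the union of the three final states. It merges two objects only if they are closer than $R$. It therefore returns the union of the three separate jet lists, unless objects from different stages come within $R$ of each other.

No propagator connects such objects, so their density is regular at small separation. These configurations have weight $\mathcal O(R^2)$, up to logarithms. The same holds for the isolation cones around the leptons. Jet numbers thus add, and

$$\begin{aligned}d\sigma_0&=dP_0\,dD_0\,d\bar D_0,\\ d\sigma_1&=dP_1\,dD_0\,d\bar D_0+dP_0\,\big(dD_1\,d\bar D_0+dD_0\,d\bar D_1\big),\end{aligned}\tag{2.4}$$

up to corrections in $R^2$ and $\Gamma_t/p_v$. Here $P_N$ is the production cross section with $N$ jets, including the decay of the associated $W$ boson. The factors $D_N$ and $\bar D_N$ are the decay rates with $N$ light jets, divided by $\Gamma_t$. All are density matrices in the top-quark spins, which are contracted in Eq. (2.4).

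## 3 Computational setup

We use three published results. Throughout, $a=\alpha_s/4\pi$ and $\beta_0=11-2n_f/3$.

**Virtual amplitudes.** The $\overline{\rm MS}$-subtracted amplitude with $n$ coloured legs obeys [22]

$$|M_n(\mu_1)\rangle=\mathbf U_n(\mu_1,\mu_2)|M_n(\mu_2)\rangle,\qquad \mathbf U_n=\mathbb P\exp\Big[-\int_{\mu_1}^{\mu_2}\frac{d\mu}{\mu}\,\boldsymbol\Gamma_n\Big],$$

$$\begin{aligned}\boldsymbol\Gamma_n={}&\gamma_K\sum_{i<i'}\mathbf T_i\cdot\mathbf T_{i'}\ln\frac{\mu^2}{-s_{ii'}}+\gamma_K\sum_{i,j}\mathbf T_i\cdot\mathbf T_j\ln\frac{m\mu}{-s_{ij}}\\&-\mathbf T_3\cdot\mathbf T_4\,\gamma_K(\beta)+\sum_i\gamma^i+2\gamma^Q+\boldsymbol\Gamma_{\rm tri}.\end{aligned}\tag{3.1}$$

The indices $i,i'$ run over massless partons and $j=3,4$. The invariants are $\pm2p\cdot p'+i0$, with the plus sign if both partons are incoming or both outgoing. The cusp angle is $\beta=\vartheta-i\pi$, where $\cosh\vartheta=v_3\cdot v_4$. At lowest order

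$$\gamma_K=4a,\quad\gamma_K(\beta)=\gamma_K\,\beta\coth\beta,\quad\gamma^q=-3C_Fa,\quad\gamma^g=-\beta_0a,\quad\gamma^Q=-2C_Fa.$$

The three-parton term $\boldsymbol\Gamma_{\rm tri}$ starts at two loops. NNLL requires $\gamma_K$ and the running coupling at three loops and the other terms at two loops, as given in Ref. [22]. NLL requires one order less.

**Beam radiation.** The vetoed Drell–Yan cross section is the Born term times the squared $\overline{\rm MS}$ quark form factor times a factor $\mathcal L(\mu)$. This factor contains the two beam functions and the soft function. At NNLL [6–8],

$$\mathcal L(p_v)=\Big(\frac Q{p_v}\Big)^{-2F}B_q(x_1)B_{\bar q'}(x_2),\qquad B_q=f_q(p_v)+a(p_v)\sum_{c=q,g}\mathcal I_{qc}\otimes f_c(p_v),\tag{3.2}$$

with

$$\begin{aligned}F&=a(p_v)^2C_F\Big[\Big(\tfrac{808}{27}-28\zeta_3\Big)C_A-\tfrac{112}{27}n_f-32f(R)\Big],\\
f(R)&=\frac{(132\ln2+12\pi^2-131)C_A+(23-24\ln2)n_f}{72}\ln\frac1R+0.61C_A-0.015n_f+\mathcal O(R^2),\\
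\mathcal I_{qq}&=C_F\big[2(1-z)-\zeta_2\,\delta(1-z)\big]+4\hat P_{qq}(z)\ln_+\!\frac{\chi(1-z)}z,\\
\mathcal I_{qg}&=2z(1-z)+4\hat P_{qg}(z)\ln_+\!\frac{\chi(1-z)}z .\end{aligned}$$

Here $\ln_+x=\max(\ln x,0)$, and $\chi=x\sqrt s\,e^{-y_c}/p_v$ encodes the rapidity cut. The kernels $\hat P$ are normalised by $df/d\ln\mu=(\alpha_s/\pi)\hat P\otimes f$.

**Narrow jets.** Consider a jet of flavour $c$ and transverse momentum $p_T\gg p_v$. Wide-angle radiation sees it as a single Wilson line. Radiation that resolves its boundary gives a factor $\mathcal J_c$ that is independent of the process [13,23]. At $\mu=p_v$,

$$\begin{aligned}\mathcal J_c(p_T)=J_c\,S^R_c\,S^{\rm NG}_c\exp\Big\{&\int_{p_TR}^{p_v}\frac{d\mu}\mu\Big[2C_c\gamma_K\ln\frac\mu{p_TR}-2\gamma^c\Big]\\&-\int_{p_vR}^{p_v}\frac{d\mu}\mu\,2C_c\gamma_K\ln\frac{\mu}{p_vR}\Big\}.\end{aligned}\tag{3.3}$$

For quarks, $J_q=1+a(p_TR)C_F(13-3\pi^2/2)$ and $S_q^R=1+a(p_vR)C_F\zeta_2$. For gluons we need only $J_g=S_g^R=1$. Defining

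$$\xi(\mu_1,\mu_2)=\int_{\mu_1}^{\mu_2}\frac{d\mu}{\mu}\frac{\alpha_s(\mu)}\pi ,$$

the non-global factor is the hemisphere function $S_c^{\rm NG}=1-\frac{\pi^2}{12}C_cC_A\,\xi^2+\dots$ at $\xi=\xi(p_vR,p_TR)$ [24].

For quarks, Eq. (3.3) omits terms of relative order $\alpha_s^{n+1}\ln^n(p_T/p_v)$ with $n\ge1$. They include the subleading non-global and clustering logarithms.

## 4 Theoretical results for the zero-jet fiducial cross section

### 4.1 Production

The top quarks have no collinear modes. Radiation collinear to a beam sees the other three partons only through their total colour charge. The beam functions are therefore those of Drell–Yan production, and only the soft function changes. Let $\mathbf S_w$ be the soft function with four Wilson lines divided by the Drell–Yan one. Then

$$dP_0=\sum_{q\bar q'}dx_1dx_2\,\frac{d\Phi_4}{2Q^2}\;\mathcal L(\mu)\,\langle M_4(\mu)|\mathbf S_w(\mu)|M_4(\mu)\rangle .\tag{4.1}$$

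The beam functions fix the rapidity anomalous dimension, so $\mathbf S_w$ has no rapidity logarithms. At $\mu=p_v$ its clustering corrections are $\mathcal O(\alpha_s^2)$ without large logarithms. NNLL accuracy thus requires only $\mathbf U_4$ and the one-loop term of $\mathbf S_w$.

Let parton 1 be the quark, moving along $+z$, and measure rapidities in the $t\bar tW$ frame. Define

$$\mathbf C=(\mathbf T_3+\mathbf T_4)^2,\quad\mathbf A=\mathbf T_1\cdot(\mathbf T_3-\mathbf T_4),\quad\lambda=\ln\frac{m_{T3}m_{T4}}{m^2},\quad\Delta y=y_3-y_4 .$$

Colour conservation gives

$$\mathbf T_1\cdot\mathbf T_2=\mathbf T_3\cdot\mathbf T_4=\tfrac12\mathbf C-C_F,\qquad\mathbf T_1\cdot\mathbf T_3=\mathbf T_2\cdot\mathbf T_4,\qquad\mathbf T_1\cdot\mathbf T_4=\mathbf T_2\cdot\mathbf T_3,\qquad\sum_j\mathbf T_i\cdot\mathbf T_j=-\tfrac12\mathbf C .$$

The logarithms $\ell_{ij}=\ln(2p_i\cdot p_j/mQ)$ equal $\ln(m_{Tj}/m)\mp y_j$ for $i=1,2$. Hence $\sum\mathbf T_i\cdot\mathbf T_j\,\ell_{ij}=-\frac12\mathbf C\lambda-\mathbf A\Delta y$, and Eq. (3.1) becomes

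$$\begin{aligned}\boldsymbol\Gamma_4&=C_F\gamma_K\ln\frac{-Q^2}{\mu^2}+2\gamma^q+\boldsymbol\Gamma_w,\\ \boldsymbol\Gamma_w&=2\gamma^Q-\big(\tfrac12\mathbf C-C_F\big)\gamma_K(\beta)+\gamma_K\big[\tfrac12\mathbf C(\lambda+i\pi)+\mathbf A\Delta y\big]+\boldsymbol\Gamma_{\rm tri}.\end{aligned}\tag{4.2}$$

In the orthonormal basis of singlet and octet $t\bar t$ states, $\mathbf C={\rm diag}(0,3)$. The operator $\mathbf T_1\cdot\mathbf T_3$ has eigenvalues $-4/3$ and $1/6$, and its singlet expectation value vanishes. Its trace and determinant then fix $\mathbf A=2\,\mathbf T_1\cdot\mathbf T_3+\frac12\mathbf C$. At one loop,

$$\boldsymbol\Gamma_w=\frac{\alpha_s}\pi\left[C_F(\beta\coth\beta-1)+\begin{pmatrix}0&\eta\\ \eta&\kappa\end{pmatrix}\right],\tag{4.3}$$

where

$$\eta=\tfrac{2\sqrt2}3\Delta y,\qquad\kappa=\tfrac32(\lambda+i\pi-\beta\coth\beta)-\tfrac56\Delta y .$$

We turn to the soft function in $4-2\epsilon$ dimensions. Write the gluon momentum as $k_Tn$, with $n=(\cosh y,\vec n_\perp,\sinh y)$. Virtual terms are scaleless. Integrating the eikonal factor over $k_T<p_v$ gives, for any set of Wilson lines, $S=1+aS^{(1)}$ with

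$$S^{(1)}_{\rm bare}=\frac{e^{\epsilon\gamma_E}}{\epsilon\,\Gamma(1-\epsilon)}\Big(\frac\mu{p_v}\Big)^{2\epsilon}\sum_{i,j}\mathbf T_i\cdot\mathbf T_j\,I_{ij},\qquad I_{ij}=\int dy\,\langle w_{ij}\rangle,\qquad w_{ij}=\frac{p_i\cdot p_j}{p_i\cdot n\;p_j\cdot n}.\tag{4.4}$$

The sum runs over all ordered pairs, and the brackets denote the azimuthal average. We use the moments

$$\langle\cos^{2l}\phi\rangle=\frac{(1/2)_l}{(1-\epsilon)_l},\qquad\int\frac{dy}{\cosh^{2l}y}=\frac{(l-1)!}{(1/2)_l}.$$

For a time-like vector $K$ with transverse mass $M_T$ and $r=K_T/M_T$, expansion in $r$ and Euler's transformation give

$$\begin{aligned}I(K)\equiv\int dy\Big\langle\frac{K^2}{(K\cdot n)^2}\Big\rangle&=2(1-r^2)\,{}_2F_1(1,1;1-\epsilon;r^2)\\&=2\Big(\frac{M_T^2}{K^2}\Big)^\epsilon\big[1+\epsilon^2{\rm Li}_2(r^2)+\mathcal O(\epsilon^3)\big].\end{aligned}\tag{4.5}$$

This gives $I_{33}$ and $I_{44}$. A Feynman parameter, with $K=xp_3+(1-x)p_4$, gives to $\mathcal O(\epsilon)$

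$$I_{34}=2\vartheta\coth\vartheta+2\epsilon L_{34},\qquad L_{34}=p_3\cdot p_4\int_0^1\frac{dx}{K^2}\ln\Big(1+\frac{K_T^2}{K^2}\Big).\tag{4.6}$$

Since $w_{12}=2$, the Drell–Yan subtraction leaves $2\mathbf C$ from the beam–beam dipole. We write this as

$$2\mathbf C=-4\sum_j\big[\mathbf T_1\cdot\mathbf T_j\,\theta(y)+\mathbf T_2\cdot\mathbf T_j\,\theta(-y)\big].$$

It replaces $w_{ij}$ by $w_{ij}-2\theta(\pm y)$ in the beam–top integrals, which makes them convergent. After shifting $y$ by $y_j$, the part odd in $y$ drops out. With $r_j=p_{Tj}/m_{Tj}$,

$$I_{ij}=\mp2y_j+\sum_{l\ge1}\frac{(l-1)!}{(1-\epsilon)_l}\,r_j^{2l}=2\ell_{ij}-\epsilon\,{\rm Li}_2\Big(-\frac{p_{Tj}^2}{m^2}\Big)+\mathcal O(\epsilon^2).\tag{4.7}$$

Collecting terms and subtracting the pole, we find $\mathbf S_w^{(1)}=\mathbf X_0\ln(\mu^2/p_v^2)+\mathbf X_1$, where

$$\begin{aligned}\mathbf X_0&=4\Big[C_F+\mathbf T_3\cdot\mathbf T_4\,\vartheta\coth\vartheta+\sum\mathbf T_i\cdot\mathbf T_j\,\ell_{ij}\Big],\\ \mathbf X_1&=4C_F\lambda+4\,\mathbf T_3\cdot\mathbf T_4\,L_{34}+\mathbf C\sum_j{\rm Li}_2\Big(-\frac{p_{Tj}^2}{m^2}\Big).\end{aligned}\tag{4.8}$$

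As a check, $2a\mathbf X_0=-(\boldsymbol\Gamma_w+\boldsymbol\Gamma_w^\dagger)$, so Eq. (4.1) is independent of $\mu$.

Setting $\mu=p_v$ and choosing $\mu_h\sim Q$ gives the NNLL result

$$\boxed{dP_0=\sum_{q\bar q'}dx_1dx_2\frac{d\Phi_4}{2Q^2}\,\mathcal L(p_v)\,\Delta(p_v)\,\langle M_4(\mu_h)|\mathbf V^\dagger\big[1+a(p_v)\mathbf X_1\big]\mathbf V|M_4(\mu_h)\rangle}\tag{4.9}$$

with

$$\Delta(p_v)=\exp\Big\{-\int_{p_v}^{\mu_h}\frac{d\mu}\mu\Big[2C_F\gamma_K\ln\frac{Q^2}{\mu^2}+4\gamma^q\Big]\Big\},\qquad\mathbf V=\mathbb P\exp\Big[-\int_{p_v}^{\mu_h}\frac{d\mu}\mu\boldsymbol\Gamma_w\Big].$$

The amplitude $M_4(\mu_h)$ is needed to one loop, where it is known with spin correlations [25].

At tree level the $W$ boson couples to the incoming quark line, so the top-quark pair is a pure octet $|8\rangle$. Let $\xi=\xi(p_v,\mu_h)$ and $u^2=\eta^2+\kappa^2/4$. Exponentiating Eq. (4.3) gives, at NLL,

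$$\mathbf V|8\rangle=e^{-\xi[C_F(\beta\coth\beta-1)+\kappa/2]}\Big[\Big(\cosh\xi u-\frac{\kappa}{2u}\sinh\xi u\Big)|8\rangle-\frac\eta u\sinh\xi u\;|1\rangle\Big].\tag{4.10}$$

At this accuracy the veto is a scalar weight on each Born event. The part of $\|\mathbf V|8\rangle\|^2$ that is odd in $\Delta y$ starts with $\frac53\xi\Delta y$, so the veto changes the top-quark charge asymmetry.

### 4.2 Decays

Let $b^\mu$ be the $b$-jet momentum, $p_b$ its transverse momentum, and $E=v\cdot b$ its energy in the top-quark frame. For $p_v\ll p_b\sim E$ the decay factorises as $dD_0=dH\,S_D\,\mathcal J_q$.

The hard factor $dH$ is the squared heavy-to-light amplitude [26] times the phase space, divided by $2m\Gamma_t$. By Eq. (3.1) its anomalous dimension is

$$\gamma_H=-2C_F\gamma_K\ln\frac{\mu}{2E}+2\gamma^q+2\gamma^Q .$$

The soft function $S_D$ follows from Eq. (4.4), with the colour sum equal to $C_F(I_{tt}-2I_{tb})$. Eq. (4.5) gives $I_{tt}$. For $I_{tb}$ we combine denominators with $K=b+2Exv$ and $0<x<\infty$. Then

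$$K^2=4E^2x(1+x),\qquad M_T^2=p_b^2(1+\alpha_+x)(1+\alpha_-x),\qquad\alpha_\pm=\frac{2E\,m_T}{m\,p_b}\,e^{\pm(y_t-y_b)},$$

where $m_T$ and $y_t$ refer to the top quark. Thus $I_{tb}=\int dx\,I(K)/[2x(1+x)]$, or

$$I_{tb}=\Big(\frac{p_b}{2E}\Big)^{2\epsilon}\int_0^\infty dx\,\frac{[(1+\alpha_+x)(1+\alpha_-x)]^\epsilon}{[x(1+x)]^{1+\epsilon}}\,\big[1+\epsilon^2{\rm Li}_2(r^2)+\dots\big].$$

Through $\mathcal O(\epsilon)$ the integral has three contributions:

- With both square brackets in the numerator set to one, it equals $B(-\epsilon,1+2\epsilon)=-1/\epsilon-2\zeta_2\epsilon$.
- The dilogarithm contributes only through the pole at $x=0$, where $r=1$. It gives $-\zeta_2\epsilon$.
- Each $\alpha_\pm$ gives $\epsilon\int_0^\infty dx\,\ln(1+\alpha x)/[x(1+x)]=\epsilon[\zeta_2-{\rm Li}_2(1-\alpha)]$. Both sides vanish at $\alpha=0$ and have derivative $\epsilon\ln\alpha/(\alpha-1)$.

Their sum is

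$$I_{tb}=-\Big(\frac{p_b}{2E}\Big)^{2\epsilon}\Big[\frac1\epsilon+\epsilon\Big(\zeta_2+\sum_\pm{\rm Li}_2(1-\alpha_\pm)\Big)\Big].\tag{4.11}$$

After renormalisation,

$$S_D^{(1)}(\mu)=C_F\Big[\ln^2\frac{\mu^2p_b^2}{4E^2p_v^2}+2\ln\frac{\mu^2m_T^2}{p_v^2m^2}+\zeta_2+2\sum_\pm{\rm Li}_2(1-\alpha_\pm)\Big].\tag{4.12}$$

With $\mu_d\sim2E$ we arrive at

$$\boxed{dD_0=dH(\mu_d)\,\exp\Big[\int_{\mu_d}^{p_v}\frac{d\mu}\mu\,\gamma_H\Big]\,\big[1+a(p_v)S_D^{(1)}(p_v)\big]\,\mathcal J_q(p_b)}\tag{4.13}$$

and the same expression for the antitop quark.

We have two checks. First, in units of $aC_F$, the one-loop anomalous dimensions of $dH$, $S_D$ and $\mathcal J_q$ are

$$-8\ln\frac\mu{2E}-10,\qquad8\ln\frac{\mu\,p_b}{2Ep_v}+4,\qquad8\ln\frac{p_v}{p_b}+6 .$$

They add up to zero.

Second, the coefficient of $(\alpha_s/\pi)\ln p_v$ in Eq. (4.13) is $C_F[2\ln(2E/p_bR)-1]$. In the top-quark frame the jet is a cone of half-angle $\theta_0=p_bR/E$. The direct eikonal integral outside this cone is

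$$C_F\int_{\theta>\theta_0}\frac{d\Omega}{4\pi}\Big[\frac2{1-\cos\theta}-1\Big]\simeq C_F\Big[\ln\frac4{\theta_0^2}-1\Big],$$

which agrees.

The only NNLL terms missing from $\sigma_0$ are those omitted in $\mathcal J_q$. They are the same for every narrow quark jet and involve $\ln(p_b/p_v)$, which is close to one for a typical $b$-jet of 70 GeV. Since Eq. (2.4) makes no soft approximation in the decays, the exact fixed-order $D_0$ can be used when $p_b$ approaches $p_v$.

## 5 Differential one-jet cross section

Let the light jet be parton 5, with flavour $c$, transverse momentum $p_J\ge p_v$ and rapidity $y_J$. Let $M_5^{(0)}$ be the exact tree amplitude for $t\bar tWj$, with the Born couplings at $\mu_h$ and the additional one at $p_J$. We show that

$$\boxed{dP_1=\sum_{c_1c_2}dx_1dx_2\frac{d\Phi_5}{2\hat s}\,f_{c_1}(x_1,p_v)f_{c_2}(x_2,p_v)\;\Omega\;\mathcal J_c(p_J)\,\langle M_5^{(0)}|\mathbf U_5^\dagger\mathbf U_5|M_5^{(0)}\rangle}\tag{5.1}$$

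holds up to relative $\mathcal O(\alpha_s)$ corrections at fixed $\alpha_sL$, for all $p_v\le p_J\lesssim Q$. Here $\mathbf U_5=\mathbf U_5(p_v,p_J)$, and

$$\Omega=\frac{\|\mathbf U_5\,\mathbf G\,\mathbf U_4(p_J,\mu_h)|8\rangle\|^2}{\|\mathbf U_5\,\mathbf G|8\rangle\|^2}.\tag{5.2}$$

For a gluon jet, $\mathbf G=\sum_{i=1}^4\mathbf T_i\,p_i\cdot\varepsilon^*/p_i\cdot p_5$, and the norms include the polarisation sum. For a quark jet, $\mathbf G$ is the colour generator of the initial-state splitting $g\to q\bar q$. We set $\Omega=1$ for $p_J>\mu_h$.

Up to a phase, $\mathbf U_4|8\rangle=\Delta^{1/2}(p_J)\mathbf V|8\rangle$ is given by Eq. (4.10) with $p_v$ replaced by $p_J$. It depends only on $Q$, $\lambda$, $\vartheta$ and $\Delta y$, so no momentum mapping is needed. At NLL all colour operators in $\boldsymbol\Gamma_5$ multiply $\gamma_K$, and its explicit $\ln\mu$ term is proportional to the identity. Thus $\mathbf U_5$ is an ordinary exponential of a $4\times4$ matrix.

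**The veto scale.** Suppose first that $p_J\gg p_v$. Outside the jet cone, partons harder than $p_v$ can only be virtual. They are contained in $M_5(\mu)$, whatever the value of $p_J/Q$.

The jet has $|y_J|\lesssim\ln(Q/p_J)$, while the beam functions describe rapidities $\sim\ln(Q/p_v)$ and do not resolve it. A gluon with $k_T\sim p_v$ near the jet is softer than the jet by $p_v/p_J$ and couples to its Wilson line. Therefore $dP_1$ is the product of two beam functions, $\mathcal J_c$, and $\langle M_5(\mu)|\mathbf S_5|M_5(\mu)\rangle$, where $\mathbf S_5$ has five Wilson lines.

We must check that $\mathbf S_5$ has no large logarithm at $\mu=p_v$ when $y_J$ is large. Between two widely separated lines, $w_{ij}\to2$ independently of the azimuth. The part of $I_{ij}$ that grows with $y_J$ is then independent of $\epsilon$. By Eq. (4.4) it multiplies only the pole and $\ln(\mu^2/p_v^2)$.

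Eq. (4.11) illustrates this: at large $y_b$, the $\epsilon y_b^2$ terms of the prefactor and of the dilogarithm cancel. Rapidity intervals first survive in the exponent at order $\alpha_s^2L$, which is NNLL. At NLL we may therefore use

$$dP_1\propto f_{c_1}f_{c_2}\,\mathcal J_c\,\big\|\mathbf U_5(p_v,p_J)\,M_5(\mu=p_J)\big\|^2 .\tag{5.3}$$

**Hard jet, $p_J\sim Q$.** Here $M_5(p_J)=M_5^{(0)}[1+\mathcal O(\alpha_s)]$ and $\Omega=1+\mathcal O(\alpha_s)$. Eqs. (5.1) and (5.3) agree.

**Intermediate jet, $p_v\ll p_J\ll Q$.** At leading power the jet is a soft gluon or is collinear to a beam. In both cases the amplitude factorises as [27]

$$|M_5(\mu)\rangle=\mathbf{Sp}(\mu)|M_4(\mu)\rangle,\tag{5.4}$$

where $\mathbf{Sp}$ is the soft current or the splitting matrix.

The loop corrections to $\mathbf{Sp}$ have $p_J$ as their only scale. In the one-loop soft current, for example, a massless dipole $(i,j)$ enters at the scale $2p_J^2/w_{ij}$. Dipoles that span the jet's rapidity have $w_{ij}\simeq2$, and the others are power suppressed [17]. Hence $\mathbf{Sp}(p_J)$ equals its tree value up to $\mathcal O(\alpha_s)$, and

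$$|M_5(p_J)\rangle\simeq\mathbf{Sp}^{(0)}\,\mathbf U_4(p_J,\mu_h)|M_4^{(0)}\rangle .\tag{5.5}$$

The subsequent evolution cannot enhance the neglected terms. For a jet close to beam 1, the part of Eq. (3.1) that grows with $y_J$ is

$$\gamma_K\,y_J\big[(\mathbf T_1+\mathbf T_5)^2-\mathbf T_1^2\big].\tag{5.6}$$

The pair $(1,5)$ can be in the representations of dimension 3, 6 or 15. The tree-level state is the triplet, which has the smallest Casimir and is the least suppressed.

Now $|M_4^{(0)}\rangle$ is $|8\rangle$ times a function of spins and momenta. In the soft limit $\mathbf{Sp}^{(0)}$ is proportional to $\mathbf G$. In a collinear limit, both $\mathbf{Sp}^{(0)}$ and $\mathbf G$ reduce to the same colour generator times a colour-independent factor. These factors cancel in Eq. (5.2). Since $M_5^{(0)}\to\mathbf{Sp}^{(0)}M_4^{(0)}$, the denominator of $\Omega$ cancels the colour structure of the last factor in Eq. (5.1). What remains is Eq. (5.3) evaluated with Eq. (5.5).

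**Jet near the threshold, $p_J\sim p_v$.** The jet is now one of the emissions described by the soft and beam functions in Eq. (4.1). Requiring one jet reverses the condition $k_T<p_v$ for one emission. Up to relative $\mathcal O(\alpha_s)$ terms,

$$dP_1\propto f_{c_1}f_{c_2}\,\big\|\mathbf{Sp}^{(0)}\,\mathbf U_4(p_v,\mu_h)M_4^{(0)}\big\|^2 .\tag{5.7}$$

We cannot simply set $\mathbf U_5=1$ in Eq. (5.1), because its exponent contains $\alpha_sL\ln(p_J/p_v)\sim1$. However, Eq. (5.4) holds for every $\mu$, which implies

$$\mathbf U_5(p_v,p_J)\,\mathbf{Sp}(p_J)=\mathbf{Sp}(p_v)\,\mathbf U_4(p_v,p_J).$$

In this region both splitting matrices equal $\mathbf{Sp}^{(0)}$ up to $\mathcal O(\alpha_s)$, and $\mathcal J_c=1+\mathcal O(\alpha_s)$. Eq. (5.1) therefore reduces to Eq. (5.7).

Between these regions we have dropped powers of $p_J/Q$ and of $p_v/p_J$. Eq. (5.1) is exact at tree level, so each such power comes with at least one factor of $\alpha_s$. A power of a ratio times logarithms of the same ratio is bounded. The error thus remains $\mathcal O(\alpha_s)$ throughout, which completes the derivation.

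The operator in Eq. (5.6) does not commute with the phases in $\boldsymbol\Gamma_5$. This generates coherence-violating logarithms of the type found in Ref. [28]. They are contained in $\mathbf U_5$ and cannot arise from scalar Sudakov factors.

As a check, replace $t\bar tW$ by a colour singlet, so that $\Omega=\Delta(p_J)$. For a soft gluon jet,

$${\rm Re}\,\Gamma_5=\gamma_K\Big[C_F\ln\frac{Q^2}{\mu^2}+C_A\ln\frac{p_J}\mu\Big]+2\gamma^q+\gamma^g .$$

The quark terms complete $\Delta(p_J)$ to $\Delta(p_v)$. The gluon double logarithm and $\gamma^g$ cancel against $\mathcal J_g$, which leaves

$$\frac{dP_1}{dP_0}=\frac{2C_F\alpha_s(p_J)}\pi\,dy_J\,\frac{dp_J}{p_J}\;R^{\,2C_A\xi(p_v,p_J)}\,S_g^{\rm NG}.\tag{5.8}$$

The exponent can be obtained independently. The gluon adds

$$\tfrac12C_A(w_{15}+w_{25}-w_{12})=\frac{C_A\cos\phi}{\cosh y-\cos\phi}$$

to the radiation pattern, with $y$ and $\phi$ measured from the jet. Its integral with $dy\,d\phi/2\pi$ outside the cone is $2C_A\ln(1/R)+\mathcal O(R^2)$, in agreement with Eq. (5.8).

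The derivation applies equally to colour-singlet production. At NLL it thus also covers the region left open in Ref. [13].

## 6 Additional jet activity in $t\bar tW^+$ production

Let $\sigma_0^{\rm res}$ and $\sigma_1^{\rm res}$ be Eq. (2.4) evaluated with Eqs. (4.9), (4.13) and (5.1). For $D_1$, where the jet comes from a decay, we use the known NLO result [29]. The logarithms of $p_b/p_v$ in $D_1$ are not resummed.

Denote by $[X]_{>n}$ what remains of $X$ after removing all terms through order $\alpha_s^n$ relative to the $t\bar tW$ Born term. The total cross section has no logarithms of $p_v$. The logarithms of $\sigma_{\ge1}$ are therefore those of $-\sigma_0$, and the matched results are

$$\begin{aligned}\sigma_{\ge1}&=\sigma_{\ge1}^{\rm NLO}-[\sigma_0^{\rm res}]_{>2},\\ \sigma_1&=\sigma_1^{\rm NLO}+[\sigma_1^{\rm res}]_{>2},\\ \sigma_0&=\sigma_0^{\rm NLO}+[\sigma_0^{\rm res}]_{>1}.\end{aligned}\tag{6.1}$$

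The NLO terms are the full off-shell results of Ref. [1]. All non-resonant, finite-$R$ and power corrections computed there are retained. The approximations of Section 2 affect only higher orders.

For $\sigma_{\ge1}$, the terms $\alpha_s^nL^{2n}$, $\alpha_s^nL^{2n-1}$ and $\alpha_s^nL^{2n-2}$ are now determined for every $n\ge3$, up to $\mathcal O(R^2)$. The terms $\alpha_s^nL^{2n-3}$ lack only the coefficient of $\alpha_s^2\ln(p_b/p_v)$ in $\mathcal J_q$.

The case $n=3$ is the NNLO correction to $t\bar tW^+j$. With $\bar\alpha=\alpha_s(Q)/\pi$, Eqs. (4.9) and (4.13) give

$$\ln\frac{d\sigma_0}{d\sigma_B}=\bar\alpha\,(-2C_FL^2+h_1L+\dots)-\tfrac23\bar\alpha^2C_F\beta_0L^3+\dots,$$

where $d\sigma_B$ is the $t\bar tW$ Born cross section at the scale $Q$, and

$$h_1=3C_F-2C_F(\vartheta\coth\vartheta-1)-2\,{\rm Re}\,\kappa-C_F\sum_{b,\bar b}\Big[2\ln\frac{2E}{p_bR}-1\Big]-\sum_{i=1,2}\frac{(\hat P\otimes f)_i}{f_i}.$$

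Exponentiating, the NNLO term begins with

$$d\sigma_{\ge1}^{(3)}=d\sigma_B\,\bar\alpha^3\Big[\tfrac43C_F^3L^6-C_F^2\Big(2h_1+\tfrac43\beta_0\Big)L^5+\mathcal O(L^4)\Big].\tag{6.2}$$

## 7 Summary

We have extended the full off-shell NLO description of $pp\to t\bar tW^+(j)+X$ in the multi-lepton channel by an all-order resummation of the jet-threshold logarithms. The zero-jet bin is described at NNLL in production, with full colour and spin correlations, and at NLL with $\mathcal O(\alpha_s)$ constants in the decays. For a jet emitted in production, one NLL formula covers the exclusive one-jet bin from the threshold to the hard scale. The inclusive $t\bar tW^+j$ cross section receives its three highest logarithms at NNLO and at every order beyond.

The derivation neglects Glauber exchange with the proton remnants. Corrections in $R^2$ and $\Gamma_t/p_v$ are included only at fixed order, as are the logarithms in $D_1$. The NNLL terms of the universal jet factor remain to be computed. The next step is a numerical evaluation of Eq. (6.1), which needs only known amplitudes and would show how far the uncertainties found in Ref. [1] are reduced.
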